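\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The monotonicity formula for the Landau equation]
{A short proof of the Desvillettes--He--Jiang monotonicity formula
for the Landau equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desvillettes, He and Jiang found a combination of the relative entropy and the
$\dot H^1$ seminorm that decreases along the homogeneous Landau--Coulomb flow.
They deduced global regularity below a threshold and eventual regularity above
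it. We give an elementary proof of their theorem. After an integration by parts,
H\"older's inequality with the Fisher information shows that the cubic term in
the $\dot H^1$ estimate is subcritical. This removes the Lorentz spaces, the
dyadic decompositions and the truncation argument of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the spatially homogeneous Landau equation
\begin{equation}\label{landau}
\pa_tf=Q(f,f),\qquad
Q(g,u)=\dv\big((a*g)\na u-(b*g)u\big),\qquad f(0)=f_0\ge0,
\end{equation}
for a density $f(t,v)$, $v\in\R^3$. Its kernels are
\begin{equation}\label{kernel}
a(z)=\psi(z)\big(|z|^2\Id-z\otimes z\big),\qquad b=\dv a=-2\psi(z)z,\qquad
\psi(z)=(|z|^2+\e^2)^{-3/2}.
\end{equation}
The Coulomb potential is the case $\e=0$. The values $0<\e\le1$ serve only to
construct solutions, and all our a priori estimates are uniform in $\e\in[0,1]$.

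\subsection{Basic properties and notations}
The measure $\rho=-\dv b$ is nonnegative and has mass $8\pi$. It equals
$6\e^2(|z|^2+\e^2)^{-5/2}$ if $\e>0$, and $8\pi\delta_0$ if $\e=0$. We have
\begin{equation}\label{basic}
Q(g,u)=(a*g):\na^2u+(\rho*g)u,\qquad |a|\le C|z|^{-1},\qquad |\na a|\le C|z|^{-2}.
\end{equation}
Mass, momentum and energy are conserved, and we normalize them by
\begin{equation}\label{norm}
\int f\,dv=1,\qquad \int f\,v\,dv=0,\qquad \int f\,|v|^2\,dv=3 .
\end{equation}
The equilibrium is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and we put $h=f-\mu$.
We write $w=(1+|v|^2)^{1/2}$, $\|u\|_p$ for the $L^p$ norm,
$\|u\|_{L^1_s}=\|w^su\|_1$, $\|u\|_{\dot H^1}=\|\na u\|_2$ and
$\|f\|_{L\log L}=\int f\log(1+f)$. A star denotes evaluation at $v_*$, and
$z=v-v_*$. With $\xi=\na f/f$ (set to $0$ where $f=0$), the relative entropy
and its dissipation are
\[
H=\int f\log\frac f\mu\,dv,\qquad
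D=\frac12\iint ff_*\,\psi(z)\,|z\times(\xi-\xi_*)|^2\,dv\,dv_* .
\]

A \emph{regular solution} is a nonnegative solution in $C^1([0,T];\mathcal S(\R^3))$
satisfying \eqref{norm}. It obeys the $H$-theorem $H'=-D$.\footnote{Zeros of $f$
are harmless. Taylor's formula gives
$f|\xi|^2\le C(r^{-2}f+\sup_{B(v,r)}|\na^2f|)$ for all $r>0$, and $\na^2f=0$
a.e.\ on $\{f=0\}$. So $f|\xi|^2$ decays rapidly and is continuous in time with
values in $L^1$. One then tests \eqref{landau} with $\log(1+f/\delta)$ and lets
$\delta\to0$.}
A \emph{weak solution} is understood as in \cite{CDH}. It is nonnegative, weakly
continuous in time and bounded in $L^1_2\cap L\log L$. It satisfies \eqref{norm},
$w^{-3}f\in L^1_{loc}(\R_+;L^3)$, $H(t)+\int_0^tD\le H(0)$ and, for
$\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{weak}
\frac d{dt}\int f\varphi=\iint ff_*\,\Lambda\varphi,\qquad
\Lambda\varphi=\tfrac12a(z):(\na^2\varphi+\na^2\varphi_*)+b(z)\cdot(\na\varphi-\na\varphi_*).
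\end{equation}

Unless stated otherwise, $c,C>0$ are computable constants that depend only on a
number $K$ such that
\begin{equation}\label{K}
\|f_0\|_{L^1_{55}}+\|f_0\|_{L\log L}\le K .
\end{equation}
In particular $H(0)\le C$. We use freely the Sobolev and
Hardy--Littlewood--Sobolev inequalities in the form
$\|u\|_6\le C\|\na u\|_2$ and $\||\cdot|^{-2}*u\|_6\le C\|u\|_2$.

\subsection{Short review of related work}\mbox{}

\noindent$\bullet$ {\bf Existence and uniqueness:} Villani \cite{Vi} constructed
global $H$-solutions, and Desvillettes \cite{D} showed that they are weak
solutions. Uniqueness holds in $L^1_tL^\infty_v$ by Fournier \cite{F}, and in
$L^\infty_tL^p_v$, $p>3/2$, under moment assumptions by Chern and Gualdani \cite{CG}.

\smallskip
\noindent$\bullet$ {\bf Entropy dissipation and long time behavior:} The theorem
of Desvillettes, He and Jiang \cite{DHJ} takes as its input the estimates of
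\cite{D} and of Carrapatoso, Desvillettes and He \cite{CDH}. We need them in the
following form.

\begin{prop}\label{known}
Let $\e\in[0,1]$ and let $f$ be a regular solution satisfying \eqref{K}. Then
\begin{gather}
H\le C(1+t)^{-8},\qquad \|h\|_{L^1_{11}}\le C(1+t)^{-3},\qquad
\|f\|_{L^1_{40}}\le C,\label{decay}\\
a*f\ge c\,w^{-3}\Id,\qquad
\|w^{-3}f\|_3+\int w^{-3}\frac{|\na f|^2}f\le C(1+D).\label{fisher}
\end{gather}
\end{prop}

For $\e=0$ this is known from \cite{D,CDH}. Since we also need uniformity in
$\e$, a complete proof is given in the Appendix.

\smallskip
\noindent$\bullet$ {\bf Global regularity:} After \cite{DHJ}, Guillen and
Silvestre \cite{GS} proved that the Fisher information decreases, so that smooth
solutions never blow up. Rough data and smoothing are treated in
\cite{Ji,DGGL,HJL,Xu}. This theory supersedes the qualitative regularity
statements below. We do not use it, and we know of no proof of the monotonicity
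formula \eqref{mono} other than that of \cite{DHJ}.

\subsection{Main result}
We prove the main theorem of \cite{DHJ} (Theorem 1.2 of the arXiv version). It
asserts the following for some $k_2>7/2$ and $k>0$.

\begin{thm}[Desvillettes--He--Jiang]\label{main}
Let $\e=0$, and let $0\le f_0\in L\log L\cap L^1_{55}\cap\dot H^1$ satisfy
\eqref{norm} and \eqref{K}. Take $k_2=6$ and $k=1$. There are computable
constants $B^*,C_6>0$, depending only on $K$, such that the statements below
hold with
\[
Y=\|h\|_{\dot H^1}^2+B^*(1+t)^{1-k_2},\qquad \M=H-\tfrac52Y^{-2/5},\qquad
G(t)=\frac{C_6}{k+1}\big[(1+t)^{k+1}-1\big].
\]

\noindent{\rm(i) (Monotonicity).} Along any regular solution with datum $f_0$,
\begin{equation}\label{mono}
\frac{d\M}{dt}+C_6(1+t)^k\le0 .
\end{equation}

\noindent{\rm(ii) (Global regularity below the threshold).} Suppose that
$H(0)(\|h(0)\|_{\dot H^1}^2+B^*)^{2/5}\le5/2$, that is, $\M(0)\le0$. Then
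\eqref{landau} has a unique weak solution in $L^\infty(\R_+;H^1)$, and
\begin{equation}\label{below}
\|h(t)\|_{\dot H^1}\big(H(t)+G(t)\big)^{5/4}\le(5/2)^{5/4}\qquad(t>0).
\end{equation}

\noindent{\rm(iii) (Eventual regularity).} Suppose that $\M(0)>0$, and let
$T^*=\big(1+\frac{k+1}{C_6}\M(0)\big)^{1/(k+1)}-1$. Then \eqref{landau} has a
global weak solution which lies in $L^\infty((T^*,\infty);H^1)$ and satisfies
\begin{equation}\label{above}
H(t)\,Y(t)^{2/5}\le5/2,\qquad
\|h(t)\|_{\dot H^1}\big(G(t)-G(T^*)\big)^{5/4}\le(5/2)^{5/4}\qquad(t>T^*).
\end{equation}
\end{thm}

\subsection{Comments}

\subsubsection{\bf Comment on the statement}
The arXiv version of \cite{DHJ} prints the first inequality of \eqref{above} with
the exponent $-2/5$, whereas its proof gives $+2/5$. The printed inequality also
holds here if $B^*$ is taken large, because \eqref{decay} gives
$HY^{-2/5}\le C(B^*)^{-2/5}$.

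\subsubsection{\bf Comment on what is new}
The simplification lies in Lemmas \ref{energy} and \ref{rem}. They replace
Sections 2.1 and 2.3 of \cite{DHJ} and the interpolation theory in its appendix.
The ingredients have precedents. The integration by parts in Lemma \ref{energy}
belongs to the classical energy method for degenerate equations (see \cite{KN}).
Bounds on $\|\na f\|_q$ through the Fisher information and H\"older's inequality
appear, for instance, in \cite{FHM}. Inequality \eqref{nash} is a variant of one
proved dyadically in \cite{DHJ}.

The remaining steps follow earlier work. The treatment of the differential
inequality and the use of a regularized kernel come from \cite{DHJ}, the
compactness argument from \cite{Vi,D}, and the uniqueness argument from
\cite{CG}. The Appendix abridges the method of \cite{CDH}. We prove all of these
steps, so that no theorem specific to the Landau equation is imported.

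\subsection{Sketch of the proof}
Let $X=\|\na h\|_2$. The goal is to bound the nonlinear terms in $(X^2)'$ by the
parabolic dissipation plus $DX^{14/5}$, with constant $1$ in front of $D$.

In \cite{DHJ} the main such term is
$\int(|\cdot|^{-2}*f)\,|\na h|\,|\na^2h|$. Absorbing $\na^2h$ leaves
$\|f\|_{L^{3,1}}^2X^2$, up to weights. For a bump $\lambda^3F(\lambda v)$ this has
size $\lambda^9$, exactly like $X^{14/5}$ times the Fisher information. Because of
this tie, an endpoint Lorentz estimate is needed, and the small constant has to
be extracted from $L\log L$ by a truncation.

The tie is created by the estimate and is not present in the equation. We move
all second derivatives from $h$ to $a*f$, which leaves $X\|\na h\|_{12/5}^2$, of
size $\lambda^8$. H\"older's inequality then produces $(1+D)X^{58/21}$. Since
$58/21<14/5$, the small constant comes for free when $X$ is large. When $X$ is
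bounded, the entropy dissipation is not needed.

\section{$\dot H^1$ estimate and the proof of Theorem \ref{main}}

In Subsections \ref{s1}--\ref{s3}, $f$ is a regular solution satisfying
\eqref{K}, with any $\e\in[0,1]$. We set
\[
X=\|\na h\|_2,\qquad U=\|\na h\|_{12/5},\qquad Z=\|w^{-3/2}\na^2h\|_2,\qquad
m=\|h\|_{L^1_{11}}\le C .
\]

\subsection{Time derivative of the $\dot H^1$ seminorm}\label{s1}

\begin{lem}\label{energy}
We have $(X^2)'+cZ^2\le C\,(XU^2+X^2+m^2)$.
\end{lem}

\begin{proof}
Let $A=a*f$. By \eqref{basic} and $Q(\mu,\mu)=0$,
\[
\pa_th=A:\na^2h+(\rho*h)h+S,\qquad S=(\rho*\mu)h+(\rho*h)\mu+(a*h):\na^2\mu .
\]
We pair the gradient of each of these three terms with $\na h$. Subscripts on $h$
denote derivatives, and repeated indices are summed. The identities
\[
h_l\,\pa_l(A_{ij}h_{ij})=A_{ij}h_lh_{ijl}+\pa_lA_{ij}\,h_lh_{ij},\qquad
2h_lh_{ij}=\pa_i(h_jh_l)+\pa_j(h_ih_l)-\pa_l(h_ih_j)
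\]
give, after integration by parts,
\begin{equation}\label{ibp}
\int\na h\cdot\na(A:\na^2h)=-\int A_{ij}h_{il}h_{jl}
+\int\Big(\tfrac12\pa_{ij}A_{ij}\,h_lh_l-\pa_{il}A_{ij}\,h_jh_l
+\tfrac12\Delta A_{ij}\,h_ih_j\Big).
\end{equation}
The first term on the right is at most $-cZ^2$, by \eqref{fisher}. In the second,
write $\na^2A=\na a*\na h+\na a*\na\mu$. These two pieces are bounded by $CX$ in
$L^6$ and by $C$ in $L^\infty$, respectively. So the second term is at most
$C(XU^2+X^2)$.

Since $\rho$ has mass $8\pi$, H\"older's inequality gives
\[
\int\na h\cdot\na\big((\rho*h)h\big)\le16\pi\|h\|_6U^2\le CXU^2 .
\]
Finally $|a|+|\na a|\in L^1+L^\infty$ and $\|h\|_2\le\|h\|_1+\|h\|_6$. Hence
$\|\na S\|_2\le C(X+m)$, and $S$ contributes at most $C(X^2+m^2)$.
\end{proof}

\subsection{Estimate for the remainder terms}\label{s2}

\begin{lem}\label{rem}
We have
\begin{equation}\label{nash}
X^{14/5}\le C\,m^{4/5}Z^2 ,
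\end{equation}
and, for every $\delta>0$,
\begin{equation}\label{absorb}
XU^2+X^2\le\delta Z^2+\delta DX^{14/5}+C_\delta\,m^2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: two interpolation inequalities.} For $q\in\{2,12/5\}$,
\[
\int|\na h|^q=-\int h\,\dv\big(|\na h|^{q-2}\na h\big)
\le C\int|h|\,|\na h|^{q-2}\,|\na^2h| .
\]
H\"older's inequality and $\|h\|_6\le CX$ therefore yield
\begin{align}
X^2&\le CZ\|w^{3/2}h\|_2\le CZ\|w^{15/4}h\|_1^{2/5}\|h\|_6^{3/5}\le CZm^{2/5}X^{3/5},\notag\\
U^2&\le CZ\|w^{3/2}h\|_3\le CZ\|w^{15/2}h\|_1^{1/5}\|h\|_6^{4/5}\le CZX^{4/5}.\label{U}
\end{align}
The first line is \eqref{nash}. It implies
$X^2\le Cm^{4/7}Z^{10/7}\le\eta Z^2+C_\eta m^2$ for every $\eta>0$. It thus
suffices to show, for every $\delta>0$, that
\begin{equation}\label{goal}
XU^2\le2\delta Z^2+\delta DX^{14/5}+C_\delta X^2 .
\end{equation}

\emph{Step 2: large $X$.} Suppose that $X\ge R$, where $R\ge1$ will be fixed below.
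Then $X\le X^{7/5}\le CZ$ by \eqref{nash}. Let $g=f+\mu$ and factor
\[
|\na h|^{12/5}=\Big(w^{-3}\frac{|\na h|^2}{g}\Big)^{\frac{63}{100}}
\big(w^{-9}|\na h|^6\big)^{\frac{19}{100}}
\big(g^6\big)^{\frac9{100}}\big(w^{40}g\big)^{\frac9{100}} .
\]
The four exponents add up to $1$. We bound the integral of each bracket.
\begin{itemize}
\item The first is at most $C(1+D)$, by \eqref{fisher} and
$|\na h|^2/g\le2|\na f|^2/f+2|v|^2\mu$.
\item The second is at most $C(Z+X)^6\le CZ^6$, by Sobolev's inequality for
$w^{-3/2}\na h$.
\item The third is at most $C(1+X)^6\le CX^6$.
\item The fourth is at most $C$, by \eqref{decay}.
\end{itemize}
H\"older's inequality, raised to the power $5/6$, and Young's inequality give
\[
XU^2\le C(1+D)^{21/40}Z^{19/20}X^{29/20}\le\delta Z^2+C_\delta(1+D)X^{58/21}.
\]
Now $X^{58/21}\le R^{-4/105}X^{14/5}$ and $X^{14/5}\le CZ^2$. So \eqref{goal} holds
once $R=R(\delta,K)$ is large enough.

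\emph{Step 3: bounded $X$.} If $X\le R$, then \eqref{U} gives
$XU^2\le CR^{4/5}ZX\le\delta Z^2+C_\delta X^2$, and \eqref{goal} holds again.
\end{proof}

\subsection{Analysis of the differential inequality}\label{s3}
Insert \eqref{absorb}, with $\delta$ small, in Lemma \ref{energy}. This gives
$(X^2)'+cZ^2\le DX^{14/5}+Cm^2$. By \eqref{nash} and $m\le C(1+t)^{-3}$, there are
$c_1,B^*>0$, depending only on $K$, such that
\[
(X^2)'+c_1(1+t)X^{14/5}\le DX^{14/5}+B^*(1+t)^{-6}.
\]
The function $y=B^*(1+t)^{-5}$ satisfies
\[
y'+4(B^*)^{-2/5}(1+t)\,y^{7/5}=-B^*(1+t)^{-6}.
\]
Add the last two relations and set $C_6=\min\{c_1/4,(B^*)^{-2/5}\}$. Since
$Y=X^2+y$ and $Y^{7/5}\le2(X^{14/5}+y^{7/5})$, we find
$Y'+2C_6(1+t)Y^{7/5}\le DY^{7/5}$. Dividing by $Y^{7/5}$ and using $H'=-D$, we obtain
\begin{equation}\label{mono2}
\M'+2C_6(1+t)\le0 .
\end{equation}
This proves statement (i), with a factor $2$ to spare. From now on $B^*$ and $C_6$
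are the constants associated with $2K$, so that \eqref{mono2} also applies to
approximations of $f_0$.

\subsection{End of the proof of Theorem \ref{main}}
Truncate and mollify $f_0$, and restore \eqref{norm} by a constant factor and an
affine change of variables. This gives $0\le f_0^\e\in\mathcal S$ with
$f_0^\e\to f_0$ in $L^1_{55}\cap H^1$. Convergence in $L^1_2$ implies convergence in
$L^{3/4}$, and $|x\log x|\le C(x^{3/4}+x^2)$. So the entropies converge, and
$\M^\e(0)\to\M(0)$. Let $f^\e$ be the global regular solution with kernel parameter
$\e>0$ and datum $f_0^\e$ given by Lemma \ref{exist}.

Fix $\varphi\in C_c^\infty$ and $0<r\le1$. In \eqref{weak} we have
$|\Lambda^\e\varphi|\le C_\varphi|z|^{-1}$, and $\Lambda^\e\varphi$ vanishes unless
$v$ or $v_*$ lies in the support of $\varphi$. By H\"older's inequality and
\eqref{fisher},
\begin{equation}\label{diag}
\iint_{|z|\le r}f^\e f^\e_*\,|\Lambda^\e\varphi|\le C_\varphi\,r\,\|w^{-3}f^\e\|_3
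\le C_\varphi\,r\,(1+D^\e),\qquad\text{where }\int_0^\infty D^\e\,dt\le C .
\end{equation}
The region $|z|>r$ contributes at most $C_\varphi/r$. The functions
$t\mapsto\int f^\e\varphi$ are therefore equicontinuous. By \eqref{decay} and the
Dunford--Pettis and Ascoli theorems, along a sequence $\e\to0$ we have
$f^\e(t)\rightharpoonup f(t)$ in $L^1_2$ for every $t$, with $f$ weakly continuous.

By Fatou's lemma $w^{-3}f\in L^1_{loc}(\R_+;L^3)$, so the first inequality in
\eqref{diag} also controls the diagonal for $f$. On $|z|>r$ we have
$\Lambda^\e\varphi\to\Lambda^0\varphi$ uniformly. Hence $f$ satisfies \eqref{weak}
with $\e=0$. The entropy inequality passes to the limit too: the dissipation is a
convex, lower semicontinuous functional of $ff_*$, and $\psi$ increases as $\e$
decreases. Thus $f$ is a weak solution.

Integrate \eqref{mono2} for $f^\e$, and use the weak lower semicontinuity of $H$ and
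of the $\dot H^1$ seminorm. With the convention $Y^{-2/5}=0$ if
$h\notin\dot H^1$, we get
\begin{equation}\label{final}
H(t)+2G(t)-\M(0)\le\tfrac52\,Y(t)^{-2/5}\qquad\text{for all }t\ge0 .
\end{equation}

Suppose that $\M(0)\le0$. The left side of \eqref{final} is at least $H(t)+G(t)$,
which gives \eqref{below}. It is also bounded below by a positive constant on
$\R_+$. Indeed it is at least $2G(t)$, and its lower limit as $t\to0$ is at least
$H(0)-\M(0)>0$. So $Y$ is bounded and $f\in L^\infty(\R_+;H^1)$. Uniqueness is
Proposition \ref{unique} below. This proves (ii).

Suppose that $\M(0)>0$. Then $G(T^*)=\M(0)$. For $t>T^*$, the left side of
\eqref{final} is at least
\[
H(t)+\big(G(t)-G(T^*)\big)+\M(0).
\]
These three nonnegative terms give, in order, the two inequalities \eqref{above}
and the bound in $L^\infty((T^*,\infty);H^1)$. This proves (iii).\qed

\section{Uniqueness of strong solutions}

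\begin{prop}\label{unique}
For $\e=0$ and $f_0$ as in Theorem \ref{main}, there is at most one weak solution
in $L^\infty([0,T];H^1)$.
\end{prop}

\begin{proof}
Here constants may depend on $T$ and on the solutions. Let $f$ be such a solution.
It is bounded in $L^1\cap L^6$, so $A=a*f$ and $\beta=b*f$ are bounded, and
$\pa_tf=\dv(A\na f-\beta f)$ in $L^\infty_tH^{-1}$. The weights
$\omega=w^se^{-w/n}$ satisfy $|\na\omega|+|\na^2\omega|\le C_s\omega$, uniformly in
$n\ge1$. Testing with $\omega$ for $s=55$ and letting $n\to\infty$ shows that $f$ is
bounded in $L^1_{55}$. Consequently $A\ge cw^{-3}\Id$, by Lemma \ref{coer}, and
$w^5f$ is bounded in $L^1\cap L^4$, by interpolation with $L^6$. It follows that
\[
w^{3/2}|\beta|\le C\big(|\cdot|^{-2}+|\cdot|^{-1/2}\big)*(w^{3/2}f)\le C .
\]

Suppose that $u\in L^\infty_tH^1$ solves $\pa_tu=\dv(A\na u-\beta u+F)$. Testing with
$\omega^2u$ gives
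\begin{multline*}
\frac12\frac d{dt}\|\omega u\|_2^2+\frac12\int\omega^2A\na u\cdot\na u\\
\le C\|\omega u\|_2^2+\|w^{3/2}\omega(F-\beta u)\|_2
\big(\|w^{-3/2}\omega\na u\|_2+C\|\omega u\|_2\big).
\end{multline*}
We apply Young's inequality, integrate in time and let $n\to\infty$, to find
\begin{equation}\label{lin}
\|w^su(t)\|_2^2+c\int_0^t\|w^{s-3/2}\na u\|_2^2
\le\|w^su(0)\|_2^2+C\int_0^t\big(\|w^su\|_2^2+\|w^{s+3/2}F\|_2^2\big).
\end{equation}
With $u=f$, $F=0$ and $s=5$, this shows that $w^{7/2}\na f\in L^2_tL^2$.

Let $g$ be a second solution, which enjoys the same bounds. Take $u=f-g$, $s=2$ and
$F=(a*u)\na g-(b*u)g$. Since $\|a*u\|_\infty\le C(\|u\|_1+\|u\|_2)\le C\|w^2u\|_2$,
\[
\|w^{7/2}F\|_2\le\|a*u\|_\infty\|w^{7/2}\na g\|_2+\|b*u\|_6\|w^{7/2}g\|_3
\le C\big(1+\|w^{7/2}\na g\|_2\big)\|w^2u\|_2 .
\]
Gronwall's lemma applied to \eqref{lin} gives $u=0$.
\end{proof}

\section{Appendix}

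We prove Proposition \ref{known} and solve the regularized equation. Write
\[
M_s=\|f\|_{L^1_s},\qquad J=\int w^{-3}f\,|\xi+v|^2 .
\]
Since $\int w^{-3}f|\xi|^2\le2J+2$, Sobolev's inequality for $w^{-3/2}\sqrt f$ gives
\begin{equation}\label{sob}
\|w^{-3}f\|_3+\int w^{-3}\frac{|\na f|^2}f\le C(1+J).
\end{equation}
Fix a smooth radial function $\chi$ with
$\mathbf 1_{B(0,1)}\le\chi\le\mathbf 1_{B(0,2)}$.

\subsection{Coercivity and entropy dissipation}

\begin{lem}\label{coer}
Let $0\le f\in L^1_5$ satisfy \eqref{norm}. Then $a*f\ge cM_5^{-1}w^{-3}\Id$. If
moreover $f\in\mathcal S$, then $J\le CM_5^2D$. The constants depend only on an
upper bound for $H$.
\end{lem}

\begin{proof}
After a rotation, $\int fv_iv_j=\theta_i\delta_{ij}$ with
$\theta_1+\theta_2+\theta_3=3$. The entropy of $f$ relative to the centred Gaussian
with these variances equals $H+\frac12\log(\theta_1\theta_2\theta_3)$, and it is
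nonnegative. So $c\le\theta_i\le3$. Since $1/\psi(z)\le Cw^3w_*^3$, every vector
field $q$ satisfies
\begin{equation}\label{cs}
\Big|\int f_*\,v_{*i}\,q\,dv_*\Big|^2\le CM_5\,w^3\int f_*\,\psi(z)\,|q|^2\,dv_* .
\end{equation}
Take $q=z\times\zeta$ with $\zeta\in\R^3$. The integral on the left is
$-\theta_i\,e_i\times\zeta$, and that on the right is $(a*f)\zeta\cdot\zeta$. Summing
over $i$ proves the first claim.

Next take $q=z\times(\xi-\xi_*)$. We have $\int v_i\na f=-e_i$ and
$\int v_i\,v\times\na f=0$, so the integral on the left of \eqref{cs} is
$-e_i\times(\theta_i\xi+v)$. Let $N$ be the norm of $L^2(w^{-3}f\,dv)$. Integrating
\eqref{cs} against $w^{-3}f$ gives
\begin{equation}\label{N}
N(\xi_j+v_j/\theta_i)^2\le CM_5D\qquad(i\ne j).
\end{equation}
By Cauchy--Schwarz, $\theta_j^2/M_5\le N(v_j)^2\le1$. For $\{i,j,l\}=\{1,2,3\}$, compare
\eqref{N} for the pairs $(i,j)$ and $(l,j)$. This yields
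$|\theta_i-\theta_l|^2\le CM_5^2D$. The $\theta_i$ have mean $1$, so
$|\theta_i-1|^2\le CM_5^2D$. Returning to \eqref{N}, we conclude that
$J=\sum_jN(\xi_j+v_j)^2\le CM_5^2D$.
\end{proof}

\subsection{Moments}

\begin{lem}\label{mom}
A regular solution with \eqref{K} satisfies $M_{55}(t)\le C(1+t)$.
\end{lem}

\begin{proof}
Let $\ell=55$ and $\varphi=w^\ell$. In the formula
\[
M_\ell'=-\frac12\iint ff_*\,a(z)(\xi-\xi_*)\cdot(\na\varphi-\na\varphi_*),
\]
split $a=\chi a+(1-\chi)a$. For $|z|\le2$ we have
$|\na\varphi-\na\varphi_*|^2\le C|z|^2w^{\ell-2}w_*^{\ell-2}$. By Cauchy--Schwarz, the
first part is at most $CD^{1/2}M_{\ell-2}$. The second part can be put in the form
\eqref{weak}, with $\tilde\psi=(1-\chi)\psi$ in place of $\psi$, and it equals
\[
\ell\iint ff_*\,\tilde\psi(z)\Big[(\ell-2)\,w^{\ell-4}|z\times v_*|^2
-(w^{\ell-2}-w_*^{\ell-2})(w^2-w_*^2)\Big].
\]
As $\tilde\psi|z|^2\le1$, the first term in the bracket contributes at most
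$CM_{\ell-4}$. The subtracted product is nonnegative. When $|v_*|\le2$ and $|v|\ge4$,
it is at least $cw^\ell$, and $\tilde\psi\ge cw^{-3}$. Also
$\int_{|v_*|\le2}f_*\ge1/4$, by \eqref{norm}. Hence
\[
M_\ell'\le CD^{1/2}M_{\ell-2}+CM_{\ell-4}-cM_{\ell-3}+C\le CDM_\ell+C .
\]
The last step uses $M_{\ell-2}^2\le M_{\ell-3}M_\ell$ and
$M_{\ell-4}\le\eta M_{\ell-3}+C_\eta$. Since $\int_0^tD\le H(0)$, Gronwall's lemma
gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{known}}
We use the slowly growing bound of Lemma \ref{mom}, as in \cite{TV,CDH}. Gross's
logarithmic Sobolev inequality \cite{Gr} implies that
$\int u^2\log(u^2)\,\mu\le2\int|\na u|^2\mu$ whenever $\int u^2\mu\le1$. We apply it to
$u=\chi(v/R)\sqrt{f/\mu}$, with $R\ge1$, and bound $\log(f/\mu)$ by $\log^+f+Cw^2$ on
$|v|\ge R$. This gives
\[
H\le CR^3J+C\int_{|v|\ge R}f\,(w^2+\log^+f).
\]
We have $\log^+f\le84\log w+\frac32(w^{-84}f)^{2/3}$, and
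$\int w^{-3}f^{5/3}\le\|w^{-3}f\|_3\le C(1+J)$ by H\"older's inequality and \eqref{sob}.
The last integral in the display is thus at most $CR^{-53}(M_{55}+J)$, and
\[
H\le CR^3J+CR^{-53}M_{55}.
\]
Since $M_5\le M_2^{50/53}M_{55}^{3/53}$, Lemmas \ref{coer} and \ref{mom} give
$J\le C(1+t)^{6/53}D$. The choice $R=(1+t)^{1/5}$ leads to
$H\le C(1+t)^{3/4}D+C(1+t)^{-8}$. So $E=(1+t)^8H$ satisfies
\[
E'\le8(1+t)^{-1}E-c(1+t)^{-3/4}(E-C).
\]
The right side is nonpositive when $E\ge2C$ and $c(1+t)^{1/4}\ge16$. Before that time,
$E\le(1+t)^8H(0)$ is bounded. Hence $H\le C(1+t)^{-8}$.

The Csisz\'ar--Kullback--Pinsker inequality $\|h\|_1^2\le2H$ and Lemma \ref{mom} now give
\[
\|h\|_{L^1_s}\le\|h\|_1^{1-s/55}\|h\|_{L^1_{55}}^{s/55}\le C(1+t)^{-4+s/11}
\qquad(0\le s\le55).
\]
This proves \eqref{decay}. In particular $M_5\le C$, and \eqref{fisher} follows from
Lemma \ref{coer} and \eqref{sob}.\qed

\subsection{The regularized equation}
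Results of the following type are classical; see \cite{AB,Vi}.

\begin{lem}\label{exist}
If $\e>0$ and $0\le f_0\in\mathcal S$ satisfies \eqref{norm}, then \eqref{landau} has a
global regular solution.
\end{lem}

\begin{proof}
Fix $T>0$, and let $g\in C([0,T];L^1)$ be nonnegative with unit mass. Then $a*g\ge0$,
and all $v$-derivatives of $a*g$ are bounded independently of $g$. The linear
Fokker--Planck equation $\pa_tu=Q(g,u)$, $u(0)=f_0$, has a nonnegative solution of unit
mass, bounded in $C^1([0,T];\mathcal S)$ independently of $g$. To see this, add a
viscosity $\nu\Delta u$. Every moment and every $H^n$ norm of the resulting solution
grows at most exponentially, uniformly in $g$ and $\nu\le1$. In the $H^n$ estimate, the
terms with more than $n$ derivatives on $u$ are handled by the integrations by parts
that gave \eqref{ibp}. One then lets $\nu\to0$.

If $u,\tilde u$ correspond to $g,\tilde g$, the $L^1$ contraction property of the linear
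equation gives
\[
\|u(t)-\tilde u(t)\|_1\le\int_0^t\|Q(g-\tilde g,\tilde u)\|_1
\le C_{\e,T,f_0}\int_0^t\|g-\tilde g\|_1 .
\]
For every $T$, the Picard iterates therefore converge in $C([0,T];L^1)$, and by
interpolation in $C([0,T];\mathcal S)$. Their limit is a regular solution.
\end{proof}

\end{document}
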